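\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\gr}{\operatorname{grad}}
\newcommand{\cH}{\mathcal{H}}

\title{On a penalized scalar product and the Steklov eigenproblem for Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} We give a short proof of the theorem of Lamberti and Stratis on a Steklov problem for Maxwell's equations: the spectrum is discrete, it obeys a min-max principle, and the eigenfunctions yield expansions of the trace spaces, of the solutions of boundary value problems and of the interior Calder\'on operator. We add to the indefinite energy a multiple of the squared $H^{-1}$ norm of the residual of the equation, together with the usual boundary term. The result is a scalar product on the whole energy space which leaves the eigenproblem unchanged up to a shift. All values of the frequency parameter outside the Dirichlet spectrum are treated at once, and no boundary value problem has to be solved beforehand.

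\section{Introduction}

In a cavity $\Omega\subset\R^3$ with constant permittivity $\varepsilon$ and permeability $\mu$, Maxwell's equations at frequency $\omega$ reduce to $\cu\cu u=\alpha u$, where $\alpha=\omega^2\varepsilon\mu$ may have either sign. Let $\Gamma=\partial\Omega$ have outer unit normal $\nu$, and fix $\theta>0$. Lamberti and Stratis \cite{LS} introduced the Steklov problem
\begin{equation}\label{steklov}
\left\{
\begin{array}{ll}
\cu\cu u-\alpha u-\theta\gr\di u=0,&\ \ {\rm in}\ \Omega,\\
\nu\times\cu u=\lambda u,\quad \nu\cdot u=0,&\ \ {\rm on}\ \Gamma.
\end{array}
\right.
\end{equation}
When $\lambda u$ is replaced by a datum $f$, the map $f\mapsto\nu\times u$ is their interior Calder\'on operator. Their main theorem says that \eqref{steklov} has a discrete spectrum and a complete system of eigenfunctions, from which they obtain expansions like those of Auchmuty \cite{Auch} for the Laplacian. For $\alpha=0$, $\theta=1$ and smooth $\Gamma$, this is the problem of Raulot and Savo \cite{RS} on $1$-forms.

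The difficulty is that the energy of \eqref{steklov} is indefinite. In \cite{LS} it is made coercive by a boundary term when $\alpha$ is below the first Dirichlet eigenvalue $A_1$, and two resolvent operators are then studied. For larger $\alpha$ no boundary term suffices, and an appendix splits off the low Dirichlet modes and proves coercivity again on a complement. The account in \cite{FLS} assumes $\alpha<A_1$ and quotes the coercivity from \cite{LS}.

Two methods developed for the Helmholtz equation also apply to \eqref{steklov}. The shorter one is that of Arendt and Mazzeo \cite{AM}; see also \cite[Section~3]{AC}. It first inverts the Dirichlet operator in order to split the energy space. It then applies the Ehrling--Lions lemma on the subspace of solutions, and passes from the resulting form to an operator on $L^2(\Gamma)$. The other method, due to Arendt, ter Elst, Kennedy and Sauter \cite{AEKS}, also covers Dirichlet eigenvalues. It uses a Fredholm--Lax--Milgram lemma, self-adjoint graphs and a separate proof of semiboundedness. We refer to \cite{GLP} for a survey.

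The aim of this paper is to replace these constructions by a single scalar product,
\[
[u,u]=\mbox{energy of }u+t\,\|u\|^2_{L^2(\Gamma)}+t\,\|\cu\cu u-\alpha u-\theta\gr\di u\|^2_{H^{-1}(\Omega)},
\]
with $t$ large. The two penalties vanish together only at $u=0$, so positivity follows from weak compactness. The last penalty creates no spurious eigenfunctions, by the one-line identity \eqref{key}. The Hilbert--Schmidt theorem does the rest. We need no Fredholm alternative, no unbounded operator and no distinction of cases in $\alpha$. The splitting of the energy space, which is the first step in \cite{AM}, is here just an orthogonal decomposition. Dirichlet eigenfunctions appear only because the min-max formula of \cite{LS} is stated in terms of them.

For every $\alpha\in\R$ which is not a Dirichlet eigenvalue, that is, in the whole range of \cite{LS} including its appendix, we prove:
\begin{itemize}
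\item[(1)] the discreteness of the spectrum and the completeness of the eigenfunctions (Theorem~\ref{spectrum});
\item[(2)] the min-max formula (Theorem~\ref{minmaxthm});
\item[(3)] the representations of the trace spaces and of the solutions with prescribed trace (Theorem~\ref{traces});
\item[(4)] the representations of the solutions with prescribed $\nu\times\cu u$ and of the Calder\'on operator (Theorem~\ref{calderon}).
\end{itemize}

These results are due to \cite{LS}, and none of the results proved there is used below. The compactness argument for positivity is classical: it is the argument behind Ehrling's lemma and Hestenes' results on pairs of quadratic forms \cite{Hes}, and it underlies augmented Lagrangian methods. Residual terms have been used to obtain coercive formulations in numerical analysis, see e.g.\ \cite{BLP,MS}. What is new, to our knowledge, is the use of the residual in the scalar product of a Steklov problem, together with \eqref{key}.

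Section~\ref{prelim} fixes the notation and states the classical facts that we use. Section~\ref{interior} introduces the scalar product and proves (1) and (2). Section~\ref{repr} derives (3) and (4).

\section{Preliminaries and notation}\label{prelim}

Throughout, $\Omega\subset\R^3$ is a bounded connected open set of class $C^{1,1}$, $\theta>0$, $\alpha\in\R$, and fields are complex valued. We use the following notation:
\begin{itemize}
\item $(\cdot,\cdot)_\Omega$ and $(\cdot,\cdot)_\Gamma$ are the $L^2$ scalar products on $\Omega$ and $\Gamma$;
\item $X=X_{\rm T}(\Omega)=H(\cu,\Omega)\cap H_0(\di,\Omega)$, with the scalar product
\[
(u,v)_X=(\cu u,\cu v)_\Omega+\theta(\di u,\di v)_\Omega+(u,v)_\Omega ;
\]
\item $X_0=(H^1_0(\Omega))^3$;
\item $TL^2(\Gamma)$ and $TH^{1/2}(\Gamma)$ consist of the tangential fields in $(L^2(\Gamma))^3$ and $(H^{1/2}(\Gamma))^3$, and $TH^{-1/2}(\Gamma)$ is the dual of $TH^{1/2}(\Gamma)$.
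\end{itemize}
A field and its trace are denoted by the same symbol.

As in \cite{LS}, we start from Gaffney's theorem: for $\Omega$ of class $C^{1,1}$, one has $X=\{u\in(H^1(\Omega))^3:\ \nu\cdot u=0\mbox{ on }\Gamma\}$, with equivalent norms \cite[Theorem~2.9]{ABDG}. By the Rellich and trace theorems for $H^1(\Omega)$ \cite[Chapter~3]{McL}, it follows that
\begin{itemize}
\item the embedding of $X$ in $(L^2(\Omega))^3$ is compact;
\item the trace maps $X$ continuously onto $TH^{1/2}(\Gamma)$, has kernel $X_0$, and is compact as a map into $TL^2(\Gamma)$.
\end{itemize}
Since $\nu$ is Lipschitz, the projection $g\mapsto g-(g\cdot\nu)\nu$ preserves $(H^{1/2}(\Gamma))^3$, so $TH^{1/2}(\Gamma)$ is dense in $TL^2(\Gamma)$. For the same reason $f\mapsto\nu\times f$ is an automorphism of $TH^{1/2}(\Gamma)$, with inverse $f\mapsto f\times\nu$.

We also use the Hilbert--Schmidt theorem: if $T$ is a compact, self-adjoint, non-negative operator of infinite rank on a Hilbert space, then $(\ker T)^\perp$ has an orthogonal basis of eigenvectors of $T$, whose eigenvalues are positive and decrease to zero.

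The energy form and the space of weak solutions of the differential equation in \eqref{steklov} are
\[
a(u,v)=(u,v)_X-(\alpha+1)(u,v)_\Omega,\qquad
\cH=\{u\in X:\ a(u,\varphi)=0\ \ \forall\,\varphi\in X_0\}.
\]
Problem \eqref{steklov} is understood in the weak sense: find $\lambda\in\C$ and $u\in X\setminus\{0\}$ such that
\begin{equation}\label{weak}
a(u,\varphi)=-\lambda(u,\varphi)_\Gamma\qquad\forall\,\varphi\in X.
\end{equation}
Our standing assumption is that $\alpha$ is not a Dirichlet eigenvalue of the operator $\cu\cu-\theta\gr\di$. By definition, this means that
\begin{equation}\label{nonres}
\cH\cap X_0=\{0\}.
\end{equation}

\section{Interior problems}\label{interior}

The Riesz theorem defines a bounded linear operator $R:X\to X_0$ by
\begin{equation}\label{R}
(Ru,\varphi)_X=a(u,\varphi)\qquad\forall\,\varphi\in X_0 .
\end{equation}
Thus $\ker R=\cH$, and $\|Ru\|_X$ is the norm in the dual of $X_0$ of the residual of the equation. Since $a$ is Hermitian, the restriction of $R$ to $X_0$ is symmetric. For $t>0$ and $u,v\in X$ we set
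\begin{equation}\label{product}
[u,v]=a(u,v)+t\,(u,v)_\Gamma+t\,(Ru,Rv)_X .
\end{equation}

\begin{thm}\label{scalar}
For $t$ large enough, \eqref{product} is a scalar product on $X$ equivalent to $(\cdot,\cdot)_X$, and the orthogonal complement of $X_0$ with respect to it is $\cH$. In particular, $X=X_0\oplus\cH$.
\end{thm}

\noindent{\bf Proof.} The function $p(u)=\|u\|_\Gamma^2+\|Ru\|_X^2$ is convex and continuous, hence weakly lower semicontinuous. By \eqref{nonres} it vanishes only at $u=0$. The set
\[
K=\{u\in X:\ \|u\|_X\le1,\ \ (\alpha+1)\|u\|_\Omega^2\ge1/2\}
\]
does not contain $0$, and it is weakly sequentially compact because $X$ embeds compactly in $(L^2(\Omega))^3$. Hence there is $\delta>0$ such that $p\ge\delta$ on $K$. Let $t>|\alpha+1|/\delta$. If $\|u\|_X=1$, then
\[
[u,u]=1-(\alpha+1)\|u\|_\Omega^2+t\,p(u),
\]
which is at least $1$ if $u\in K$ and at least $1/2$ otherwise. So the bounded Hermitian form \eqref{product} is coercive.

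If $u\in\cH$ and $v\in X_0$, all three terms in \eqref{product} vanish. Conversely, let $u$ be orthogonal to $X_0$ and put $w=Ru$. Both $w$ and $Rw$ lie in $X_0$, so \eqref{R} and the symmetry of $R$ on $X_0$ give
\begin{equation}\label{key}
0=[u,Rw]=(w,Rw)_X+t\,(w,R^2w)_X=a(w,w)+t\,\|Rw\|_X^2=[w,w].
\end{equation}
Hence $w=0$, that is, $u\in\cH$. \hfill$\Box$

\subsection{The eigenvalue problem}

From now on $t$ is fixed as in Theorem~\ref{scalar}.

\begin{thm}\label{spectrum}
The eigenvalues of \eqref{weak} are real and have finite multiplicity. Repeated according to multiplicity, they form a sequence $\lambda_1\ge\lambda_2\ge\cdots$ tending to $-\infty$. There are corresponding eigenfunctions $e_n\in\cH$ with the following properties.
\begin{itemize}
\item[(i)] Their traces form an orthonormal basis of $TL^2(\Gamma)$.
\item[(ii)] Every $u\in X$ can be written as
\begin{equation}\label{expansion}
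u=u_0+\sum_{n=1}^\infty\hat u_ne_n,\qquad u_0\in X_0,\quad \hat u_n:=(u,e_n)_\Gamma,
\end{equation}
with convergence in $X$. For all $u,\varphi\in X$ and $\eta\in\C$,
\begin{equation}\label{diagonal}
a(u,\varphi)+\eta(u,\varphi)_\Gamma=a(u_0,\varphi_0)+\sum_{n=1}^\infty(\eta-\lambda_n)\,\hat u_n\overline{\hat\varphi_n}.
\end{equation}
\item[(iii)] For every real $\eta>\lambda_1$, the form \eqref{diagonal} is an equivalent scalar product on $\cH$, for which the fields $e_n/\sqrt{\eta-\lambda_n}$ form an orthonormal basis.
\end{itemize}
\end{thm}

\noindent{\bf Proof.} Define $T:X\to X$ by $[Tu,\varphi]=(u,\varphi)_\Gamma$. This is the trace operator followed by its adjoint, so it is compact, self-adjoint and non-negative, with kernel $X_0$. By Theorem~\ref{scalar}, $(\ker T)^\perp=\cH$, and this space has infinite dimension because its traces fill $TH^{1/2}(\Gamma)$. The Hilbert--Schmidt theorem gives an orthogonal basis $(e_n)$ of $\cH$ and numbers $0<\sigma_1\le\sigma_2\le\cdots\to\infty$ such that
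\begin{equation}\label{HS}
[e_n,\varphi]=\sigma_n(e_n,\varphi)_\Gamma\qquad\forall\,\varphi\in X .
\end{equation}
As $Re_n=0$, this is \eqref{weak} with $\lambda=\lambda_n:=t-\sigma_n$.

Normalize $[e_n,e_n]=\sigma_n$. By \eqref{HS}, the traces of the $e_n$ are orthonormal and $[u,e_n]/[e_n,e_n]=\hat u_n$. So \eqref{expansion} is the orthogonal expansion of $u$. Taking traces in it, we see that the closed span of the $e_n$ in $TL^2(\Gamma)$ contains the dense subspace $TH^{1/2}(\Gamma)$. This proves (i).

To obtain \eqref{diagonal}, insert \eqref{expansion} in its left-hand side, use \eqref{weak} for each $e_n$, and note that $a(u_0,\varphi)=a(u_0,\varphi_0)$ because $\varphi-\varphi_0\in\cH$. For $u\in\cH$ we have $[u,u]=\sum_n(t-\lambda_n)|\hat u_n|^2$. If $\eta>\lambda_1$, the ratios $(\eta-\lambda_n)/(t-\lambda_n)$ are positive and tend to $1$, and (iii) follows.

Finally, let $(\lambda,u)$ be any solution of \eqref{weak}. Testing with $\varphi\in X_0$ gives $u\in\cH$, and testing with $e_n$ gives $(\lambda-\lambda_n)\hat u_n=0$. Hence $u$ is a combination of the finitely many $e_n$ with $\lambda_n=\lambda$. \hfill$\Box$\\

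To state the min-max formula as in \cite{LS}, let $0<A_1\le A_2\le\cdots$ be the Dirichlet eigenvalues, with eigenfunctions $\phi_k\in X_0$ orthonormal in $(L^2(\Omega))^3$. Let $m\ge0$ be the number of eigenvalues smaller than $\alpha$, and set
\[
Y=\{u\in X:\ a(u,\phi_k)=0\ \mbox{ for }1\le k\le m\}.
\]
Then $\cH\subset Y$, and $Y=X$ when $\alpha<A_1$.

\begin{thm}\label{minmaxthm}
For every $n\in\N$,
\begin{equation}\label{minmax}
\lambda_n=-\min_{\substack{V\subset Y,\ V\not\subset X_0\\ \dim V=n}}\ \sup_{u\in V\setminus X_0}
\frac{\int_\Omega\left(|\cu u|^2-\alpha|u|^2+\theta|\di u|^2\right)dx}{\int_\Gamma|u|^2\,d\sigma}.
\end{equation}
Both extrema are attained, at $V={\rm span}\{e_1,\dots,e_n\}$ and $u=e_n$. Moreover, for real $\eta$, the form \eqref{diagonal} is coercive on $Y$ if and only if $\eta>\lambda_1$.
\end{thm}

\noindent{\bf Proof.} For $z\in X_0$ we have $a(z,\phi_k)=(A_k-\alpha)(z,\phi_k)_\Omega$. Thus every $z\in Y\cap X_0$ is $L^2$-orthogonal to $\phi_1,\dots,\phi_m$, and Rayleigh's principle gives $\|z\|_X^2\ge(A_{m+1}+1)\|z\|_\Omega^2$. Since $\alpha<A_{m+1}$, the form $a$ is coercive on $Y\cap X_0$. If $u\in Y$, then $u_0\in Y\cap X_0$. The last assertion now follows from \eqref{diagonal} and Theorem~\ref{spectrum}(iii), the necessity being seen at $u=e_1$.

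By \eqref{diagonal}, the quotient in \eqref{minmax} equals
\[
\Bigl(a(u_0,u_0)-\sum_k\lambda_k|\hat u_k|^2\Bigr)\Big/\sum_k|\hat u_k|^2 .
\]
Its maximum on ${\rm span}\{e_1,\dots,e_n\}$ is $-\lambda_n$. Let $V$ be any admissible subspace, and choose $u\in V\setminus\{0\}$ with $\hat u_1=\dots=\hat u_{n-1}=0$. If $u\notin X_0$, the quotient at $u$ is at least $-\lambda_n$. If $u\in X_0$, then $a(u,u)>0$, and for $v\in V\setminus X_0$ the quotient at $v+su$ tends to $+\infty$ as $s\to+\infty$. \hfill$\Box$

\begin{rem}
The same argument shows that $Y$ can be replaced by $X$ in \eqref{minmax}, for every admissible $\alpha$, if $t\|Ru\|_X^2$ is added to the numerator. Indeed, this turns $a(u_0,u_0)$ into $[u_0,u_0]$. Without such a term the formula on the whole space fails for $\alpha>A_1$; see \cite[Section~2.3]{GLP} for Friedlander's example in the scalar case.
\end{rem}

\section{Spectral representations}\label{repr}

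Fix any $\eta>\lambda_1$ and let $\Sigma=\{\lambda_n:\ n\in\N\}$. For $F\in TH^{-1/2}(\Gamma)$ we put $\hat F_n=\langle F,\bar e_n\rangle$. If $F$ is given by integration against $f\in TL^2(\Gamma)$, this is the Fourier coefficient $\hat f_n=(f,e_n)_\Gamma$.

\begin{thm}\label{traces}
The following statements hold.
\begin{itemize}
\item[(i)] The trace space of $X$ is
\[
TH^{1/2}(\Gamma)=\Bigl\{f\in TL^2(\Gamma):\ \sum_n(\eta-\lambda_n)|\hat f_n|^2<\infty\Bigr\},
\]
and the sum is the square of an equivalent norm.
\item[(ii)] The map $F\mapsto(\hat F_n)$ is an isomorphism from $TH^{-1/2}(\Gamma)$ onto the space of sequences with $\sum_n(\eta-\lambda_n)^{-1}|\hat F_n|^2<\infty$. Moreover, $\langle F,\bar f\rangle=\sum_n\hat F_n\overline{\hat f_n}$ for all $f\in TH^{1/2}(\Gamma)$.
\item[(iii)] For $f\in TH^{1/2}(\Gamma)$ there are unique $u,v\in\cH$ with $u=f$ and $\nu\times v=f$ on $\Gamma$, namely
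\[
u=\sum_n(f,e_n)_\Gamma\,e_n,\qquad v=\sum_n(f\times\nu,e_n)_\Gamma\,e_n .
\]
\end{itemize}
\end{thm}

\noindent{\bf Proof.} Since $X=X_0\oplus\cH$, the trace is a bounded bijection from $\cH$ onto $TH^{1/2}(\Gamma)$, hence an isomorphism. By Theorem~\ref{spectrum}(iii), $\cH$ consists of the series $\sum_nc_ne_n$ with $\sum_n(\eta-\lambda_n)|c_n|^2<\infty$, and this sum is the square of an equivalent norm. The trace of such a series has Fourier coefficients $c_n$. This proves (i) and (iii), because $\nu\times v=f$ is equivalent to $v=f\times\nu$ for tangential fields. It also shows that $f=\sum_n\hat f_ne_n$ converges in $TH^{1/2}(\Gamma)$, so (ii) is the duality of weighted $\ell^2$ spaces. \hfill$\Box$\\

We turn to the boundary condition $\nu\times\cu u=\lambda u+F$. Its weak formulation asks for $u\in X$ such that
\begin{equation}\label{neumann}
a(u,\varphi)+\lambda(u,\varphi)_\Gamma=-\langle F,\bar\varphi\rangle\qquad\forall\,\varphi\in X .
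\end{equation}

\begin{thm}\label{calderon}
Let $\lambda\in\C$. Problem \eqref{neumann} has a unique solution for every $F\in TH^{-1/2}(\Gamma)$, or for every $F\in TL^2(\Gamma)$, if and only if $\lambda\notin\Sigma$. In that case
\begin{equation}\label{solution}
u=\sum_{n=1}^\infty\frac{\hat F_n}{\lambda_n-\lambda}\,e_n .
\end{equation}
In particular, if $0\notin\Sigma$, the interior Calder\'on operator is
\[
\mathcal{C}(F)=\nu\times\sum_{n=1}^\infty\frac{\hat F_n}{\lambda_n}\,e_n ,
\]
and it is an isomorphism from $TH^{-1/2}(\Gamma)$ onto $TH^{1/2}(\Gamma)$.
\end{thm}

\noindent{\bf Proof.} Uniqueness holds exactly when $\lambda\notin\Sigma$. For such $\lambda$, the ratios $|\lambda_n-\lambda|/(\eta-\lambda_n)$ are positive and tend to $1$. By Theorems~\ref{spectrum}(iii) and \ref{traces}(ii), formula \eqref{solution} therefore defines an isomorphism $F\mapsto u$ from $TH^{-1/2}(\Gamma)$ onto $\cH$. By \eqref{diagonal}, the left-hand side of \eqref{neumann} equals $-\sum_n\hat F_n\overline{\hat\varphi_n}=-\langle F,\bar\varphi\rangle$. The assertion on $\mathcal{C}$ follows by taking $\lambda=0$ and composing with the trace and with $f\mapsto\nu\times f$. \hfill$\Box$

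\begin{rem}
The formulas of \cite{LS} are recovered by setting
\[
u_n^\Gamma=e_n|_\Gamma,\qquad u_n^\Omega=e_n/\sqrt{\eta-\lambda_n}.
\]
By \eqref{HS}, in each eigenspace one may take any basis which is orthonormal on $\Gamma$. This includes the conjugate basis used in \cite{LS} for data in $TH^{-1/2}(\Gamma)$.

The resolvent operators $\mathcal{A}_\eta^\Omega$ on $X$ and $\mathcal{A}_\eta^\Gamma$ on $TL^2(\Gamma)$ of \cite{LS} are both given by \eqref{solution} with $\lambda=\eta$, that is, by $u\mapsto\sum_n(\lambda_n-\eta)^{-1}\hat u_ne_n$. Their kernels are thus $X_0$ and $\{0\}$ respectively. Their non-zero eigenvalues are $\gamma_n=(\lambda_n-\eta)^{-1}$, with eigenfunctions $e_n$, which is the relation $\lambda_n=\gamma_n^{-1}+\eta$ of \cite[Section~3.2]{LS}.
\end{rem}

\end{document}
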